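\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}

\begin{document}
\title[First integrals and general solutions for a series of discrete equations]
{All first integrals and explicit general solutions for a series of Darboux integrable discrete equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\noindent{\bf Abstract.}
Garifullin and Yamilov attached a Darboux integrable quad-equation to each primitive root of unity of degree $M$. For $M\le3$ they showed that the minimal order of its first integrals in one direction is $3M$, and they solved it in quadratures. We find all first integrals in that direction for every $M$, and so prove their hypothesis that the minimal order is always $3M$. No other value of the coefficient gives a Darboux integrable equation.

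For every $M$ we construct a general solution which contains no discrete integrals. It is algebraic, and its form is $3M$-periodic in one lattice variable. These results hold for a wider series with two additional parameters. For the original series with $M\ge2$ both features of the solution are unavoidable: an explicit general solution cannot be rational and cannot have a period less than $M$.

For the modified series we obtain the minimal order $3M-1$ and the general solution for all $M$.

\medskip
\noindent{\bf Keywords:} quad-equation, Darboux integrability, first integral, general solution

\medskip
\noindent{\bf Mathematics Subject Classification:} 39A14, 39A36, 37K10
\end{quote}}

\section{Introduction}
This paper deals with the equation
\begin{equation}\label{th}
(u_{n+1,m+1}+1)(u_{n,m+1}-1)=\theta(u_{n+1,m}+1)(u_{n,m}-1),\qquad n,m\in\Z,
\end{equation}
with a complex constant $\theta\ne0$. The cases $\theta=1$ and $\theta=-1$ go back to \cite{s10} and \cite{ggy}. Garifullin and Yamilov \cite{gy} proved that \eqref{th} is Darboux integrable whenever $\theta=\theta_M$ is a primitive root of unity of degree $M$. Their first integrals have the orders $1$ and $3M$. The minimality of the order $3M$ was known for $M=1,2$. In \cite{gy} it is verified by a calculation for $M=3$ and is left as a hypothesis for larger $M$.

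We prove this hypothesis, together with a description of all first integrals in the $m$-direction, autonomous or not. We also show that the roots of unity are the only Darboux integrable cases. This is done for the more general equation
\begin{equation}\label{phi}
\Psi_{n,m+1}=\varphi(\Psi_{n,m}),\qquad \Psi_{n,m}=(u_{n+1,m}+1)(u_{n,m}-1),
\end{equation}
where $\varphi$ is any invertible M\"obius map. Equation \eqref{th} corresponds to $\varphi(\Psi)=\theta\Psi$.

First integrals of arbitrarily high minimal order are known for discrete equations of Burgers type \cite{gy12u} and for continuous hyperbolic equations, see \cite{zs01} and the recent work \cite{s26}. Startsev \cite{s14} gave a local description of the Darboux integrable quad-equations which state that a function $\phi(u_{n,m},u_{n+1,m})$ does not depend on $m$. They reduce to Riccati equations whose coefficients are functions of $\phi$, and so they have a cross-ratio as an integral of order $3$. This covers the case $M=1$. For $M>1$ the function $\Psi_{n,m}^M$ does not depend on $m$, but the Riccati coefficient $\Psi_{n,m}$ is not a single-valued function of it, and that argument does not apply.

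An explicit general solution of \eqref{th} was known for $M=1$ \cite{s10}. For $M=2,3$ the solutions found in \cite{gy} require two successive discrete integrations, and for $M=3$ also a root of a quadratic equation. We know of no general solution in the literature for $M\ge4$. Here we give one for every $M$, with no discrete integrations. It involves algebraic functions and depends on $n$ with period $3M$. We then prove that for $M\ge2$ no explicit general solution of \eqref{th} is rational or has a period less than $M$. We also prove that the scheme of \cite{gy} cannot be continued beyond $M=3$. Non-existence results of this kind start with Hilbert's work on underdetermined differential equations \cite{hil}. For a semi-discrete Darboux integrable example, see \cite{hzs}.

First integrals are described in Section \ref{integr}. Section \ref{sol} contains the general solution and the non-existence theorems. In Section \ref{mod} we apply the results to the modified series of \cite{gy}.

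\section{Darboux integrability}\label{integr}
Let $f_m$, $m\in\Z$, be the $m$-th iterate of $\varphi$. Denote by $M$ the order of $\varphi$, that is, the least natural number with $f_M=\mathrm{id}$. We put $M=\infty$ if there is no such number. For each finite $M\ge2$ the equations \eqref{phi} form the two-parameter families
\[
\frac{\Psi_{n,m+1}-c_1}{\Psi_{n,m+1}-c_2}=\theta_M\,\frac{\Psi_{n,m}-c_1}{\Psi_{n,m}-c_2},\qquad c_1\ne c_2,
\]
including the limit $c_2\to\infty$. The series of \cite{gy} is the case $c_1=0$, $c_2=\infty$.

We use the definitions of \cite{gy}. Let $T_n,T_m$ be the shifts in $n$ and $m$. First integrals in the $n$- and $m$-directions are functions which satisfy, on the solutions of the equation,
\begin{align}
(T_m-1)W_1&=0,& W_1&=w^{(1)}_{n,m}(u_{n,m},\dots,u_{n+k,m}),\notag\\
(T_n-1)W_2&=0,& W_2&=w^{(2)}_{n,m}(u_{n,m},\dots,u_{n,m+l}),\label{W2def}
\end{align}
and which depend on each of their two extreme arguments for at least some $n,m$. Their orders are $k$ and $l$. An equation with first integrals in both directions is Darboux integrable.

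The integrals need only be defined locally. We fix any solution $u^*$ with $u^*_{n,m}\ne\pm1$ and $u^*_{n,m}\ne u^*_{n,m'}$ for $m\ne m'$, and we assume that the functions $w^{(i)}_{n,m}$ are analytic near its values.

Equation \eqref{phi} always has the first order integral $W_1=f_{-m}(\Psi_{n,m})$. Denote its value by $\lambda_n$ and put $y_{n,m}=u_{n,m}-1$. Then \eqref{phi} becomes
\begin{equation}\label{ric}
y_{n+1,m}=g_m(\lambda_n)\,y_{n,m},\qquad\text{where}\quad g_m(\lambda):\ y\mapsto \frac{f_m(\lambda)}{y}-2 .
\end{equation}
If $M$ is finite, then the rows $m$, $m+M$, $m+2M$, $m+3M$ are moved by the same M\"obius map. Hence the cross-ratio
\begin{equation}\label{W2}
W_{2,M}=\frac{(u_{n,m+3M}-u_{n,m+M})(u_{n,m+2M}-u_{n,m})}{(u_{n,m+3M}-u_{n,m+2M})(u_{n,m+M}-u_{n,m})}
\end{equation}
is a first integral. This is the integral found in \cite{gy} for equation \eqref{th}.

\begin{theorem}\label{T1}
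Equation \eqref{phi} is Darboux integrable if and only if $M$ is finite. In that case every function satisfying \eqref{W2def} has the form
\begin{equation}\label{all}
W_2=F_m\bigl(W_{2,M},\,T_mW_{2,M},\,\dots,\,T_m^{\,l-3M}W_{2,M}\bigr).
\end{equation}
For $l<3M$ this means that $W_2$ depends on $m$ only. Thus the minimal order of a first integral in the $m$-direction is exactly $3M$.
\end{theorem}

In particular, \eqref{th} is Darboux integrable if and only if $\theta$ is a root of unity.

The proof uses annihilation operators in the sense of \cite{h05,gy12}. The following lemma handles the Lie algebra they generate for all $M$ and $l$ at once. Let $I$ be a finite set of integers. We split it into \emph{classes}, putting $i$ and $j$ in the same class if $f_i=f_j$. Let $\Lambda$ be $\C$ without the zeros and poles of $f_i$, $i\in I$. We write $\pa_i=\pa/\pa y_i$ and $\kappa_i=f_i'/f_i$. The functions $\kappa_i$ do not vanish on $\Lambda$.

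\begin{lemma}\label{L1}
The Lie algebra over $\C$ generated by the vector fields
\[
X(\lambda)=\sum_{i\in I}\kappa_i(\lambda)\pa_i,\qquad
Y(\lambda,\mu)=\sum_{i\in I}\frac{\kappa_i(\lambda)}{f_i(\mu)}\,y_i^2\pa_i,\qquad \lambda,\mu\in\Lambda,
\]
contains, for every class $S$, the fields
\begin{equation}\label{sl2}
\sum_{i\in S}\pa_i,\qquad \sum_{i\in S}y_i\pa_i,\qquad \sum_{i\in S}y_i^2\pa_i .
\end{equation}
\end{lemma}

\begin{proof}
Put $\nu_i=\kappa_i(\lambda)^2/f_i(\mu)$. If $\nu_i=\nu_j$ identically in $\lambda,\mu$, then $f_i/f_j$ is constant. This gives $\kappa_i=\kappa_j$, and then $f_i=f_j$. We may therefore fix $\lambda,\mu$ so that different classes have different values of $\nu_i$.

The field $Z=\frac12[X,Y]=\sum\nu_iy_i\pa_i$ satisfies
\[
[Z,\pa_i]=-\nu_i\pa_i,\qquad [Z,y_i^2\pa_i]=\nu_iy_i^2\pa_i .
\]
Take a polynomial $P$ with $P(\nu_i)=1$ for $i\in S$ and $P(\nu_i)=0$ for $i\notin S$. Then $P(-\operatorname{ad}Z)X$ and $P(\operatorname{ad}Z)Y$ are nonzero multiples of the first and third fields \eqref{sl2}. The commutator of these two fields is twice the second one.
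\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $m$, let $I=\{m,\dots,m+l\}$, and regard $w^{(2)}_{n,m}$ as a function $w_n(y)$ of $y=(y_i)_{i\in I}$. Let $g(\lambda)$ act on $y_i$ as $g_i(\lambda)$. The values $y_{n,i}$ and $\lambda_n$ can be varied independently, so \eqref{W2def} means that
\begin{equation}\label{inv}
w_{n+1}(g(\lambda)y)=w_n(y)
\end{equation}
for all $n$ and for $y,\lambda$ near their values on $u^*$.

The map $g(\lambda)^{-1}$ sends $y_i$ to $f_i(\lambda)/(y_i+2)$. We differentiate \eqref{inv} and the equivalent identity $w_{n+1}(y)=w_n(g(\lambda)^{-1}y)$ with respect to $\lambda$. This gives
\[
\sum_{i}\kappa_i(\lambda)(y_i+2)\,\pa_iw_{n+1}=0,\qquad \sum_i\kappa_i(\lambda)\,y_i\,\pa_iw_n=0 .
\]
Both relations are rational in $\lambda$, so they hold for all $\lambda\in\Lambda$. They also hold for all $n$. Replacing $n$ by $n-1$ in the first one and subtracting the second, we get $X(\lambda)w_n=0$ for all $n$.

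Next we differentiate \eqref{inv} with respect to $y_i$, writing $\mu$ for $\lambda$:
\[
\frac{y_i^2}{f_i(\mu)}\,\pa_iw_n=-(\pa_iw_{n+1})\circ g(\mu).
\]
Hence $Y(\lambda,\mu)w_n=-(X(\lambda)w_{n+1})\circ g(\mu)=0$. By rationality, $Y(\lambda,\mu)w_n=0$ for all $\lambda,\mu\in\Lambda$. Lemma \ref{L1} now shows that all the fields \eqref{sl2} annihilate $w_n$.

If $M=\infty$, each class has one element. Then $\pa_iw_n=0$ for all $i$, and there is no first integral in the $m$-direction.

Let $M$ be finite, so that the classes are the residue classes modulo $M$. As local coordinates we take the variables $y_i$ with $i\in I$, $i<m+3M$, and the cross-ratios $T_m^jW_{2,M}$ with $0\le j\le l-3M$. This is possible because $T_m^jW_{2,M}$ is an invertible M\"obius function of its last argument. The fields \eqref{sl2} annihilate the cross-ratios. In the new coordinates, the fields of a class $S$ therefore involve only the retained variables of that class, of which there are at most three. Their coefficients form a Vandermonde matrix, so the derivatives of $w_n$ with respect to these variables vanish. Thus $w_n$ is a function of the cross-ratios alone. Since $g(\lambda)$ preserves the cross-ratios, \eqref{inv} shows that this function does not depend on $n$. This proves \eqref{all}.
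\end{proof}

\section{General solutions}\label{sol}
In \cite{gy} a general solution is called explicit if it has the form
\begin{equation}\label{Phi}
u_{n,m}=\Phi_{n,m}[a_n,b_m],
\end{equation}
where only finitely many shifts of two arbitrary functions $a_n,b_m$ occur. A solution by quadrature may also contain discrete integrals, that is, sums whose length grows with $|n|$ or $|m|$. As we are going to prove non-existence results, we spell out the first notion.

An \emph{explicit solution} is a family of meromorphic functions $\Phi_{n,m}$ which satisfies the equation identically. Here $\Phi_{n,m}$ depends on the variables $a_i$ with $|i-n|\le\rho$ and $b_j$ with $|j-m|\le\rho$, the number $\rho$ is fixed, and each variable ranges over its own disc in $\C$. Branches of multivalued functions are thus allowed.

The solution is \emph{general} if the Cauchy data $\Phi_{n,0}$, $\Phi_{0,m}$ on the two axes are functionally independent, in the sense that any finite number of them are. By \eqref{ric} this is equivalent to the independence of $\lambda_n$, $n\in\Z$, and $y_{n_0,m}$, $m\in\Z$, for any fixed $n_0$.

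The solution has \emph{period} $p$ if each $\Phi_{n+p,m}$, after the renaming $a_{i+p}\to a_i$, is an analytic continuation of $\Phi_{n,m}$. This is a property of the formula, not of the values $u_{n,m}$. Period $1$ means that $n$ does not enter the formula explicitly.

\subsection{The solution for arbitrary $M$}
Let $M$ be finite, $N=3M$ and $I=\{0,\dots,M-1\}$. The connected group $G=PGL_2(\C)^M$ has dimension $N$ and acts on $(y_0,\dots,y_{M-1})$ by M\"obius maps. For $\lambda\in\Lambda$ we have $g(\lambda)=(g_0(\lambda),\dots,g_{M-1}(\lambda))\in G$. Define
\[
\Gamma:\Lambda^N\to G,\qquad \Gamma(\lambda_0,\dots,\lambda_{N-1})=g(\lambda_{N-1})\cdots g(\lambda_1)g(\lambda_0).
\]

We regard \eqref{ric} as a control system on $G$ with the control $\lambda_n$. We shall prescribe its state at every $N$-th step and recover the controls in between. This idea is familiar from multirate digital control \cite{mn}. The next lemma shows that it works here with exactly $N$ steps. The dimension count in its proof is a standard one, cf.\ \cite[\S2]{bor} and \cite{js}.

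\begin{lemma}\label{L2}
The Jacobian of $\Gamma$ is not identically zero. For all $K$ in a dense Zariski open subset of $G$, the equation $\Gamma=K$ has a finite nonempty set of roots, and all of them are simple.
\end{lemma}

\begin{proof}
Since $\dim\Lambda^N=\dim G$, it suffices to show that the image of $\Gamma$ is Zariski dense. Let $V_k\subset G$ be the Zariski closure of the set of products of $k$ factors $g(\lambda_i)$, with $V_0=\{1\}$. Each $V_k$ is irreducible, and $V_{k+1}$ contains $g(\lambda)V_k$ and $V_kg(\lambda)$.

Suppose that $\dim V_{k+1}=\dim V_k$. Then
\[
g(\lambda)V_k=V_{k+1}=V_kg(\lambda)\qquad\text{for all }\lambda\in\Lambda .
\]
It follows that the closed subgroup $H=\{h\in G: hV_k=V_k\}$ contains $g(\lambda)^{-1}g(\mu)$ and is normalized by every $g(\mu)$. So it also contains $g(\lambda)g(\mu)^{-1}$. These two elements multiply $y_j$ and $y_j+2$, respectively, by $f_j(\lambda)/f_j(\mu)$.

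We identify the Lie algebra of $H$ with an algebra of vector fields in $y$. Differentiation with respect to $\lambda$ at $\mu=\lambda$ shows that it contains $\sum\kappa_j(\lambda)y_j\pa_j$ and $\sum\kappa_j(\lambda)(y_j+2)\pa_j$, and hence $X(\lambda)$. It also contains the pull-back of $X(\lambda)$ by $g(\mu)$, which is $-Y(\lambda,\mu)$. Every class of $I$ has one element, so by Lemma \ref{L1} this is the whole Lie algebra of $G$. Therefore $H=G$ and $V_k=G$.

Thus $\dim V_k$ strictly increases until $V_k=G$, and so $V_N=G$.
\end{proof}

Given a function $a_n$, define $K_k=(K_{k,0},\dots,K_{k,M-1})\in G$, $k\in\Z$, by
\begin{equation}\label{K}
K_{k,j}(b)=a_{Nk+3j}+\frac{a_{Nk+3j+1}}{a_{Nk+3j+2}+b}.
\end{equation}
For each $k$ let $\lambda_{Nk},\dots,\lambda_{Nk+N-1}$ be a root of the system
\begin{equation}\label{sys}
\Gamma(\lambda_{Nk},\dots,\lambda_{Nk+N-1})=K_{k+1}K_k^{-1}.
\end{equation}
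These are $N$ algebraic equations for $N$ unknowns. They have the same form for all $k$, and systems with different $k$ share no unknowns. By Lemma \ref{L2}, the roots are algebraic functions of the $2N$ values $a_{Nk},\dots,a_{Nk+2N-1}$. For $Nk\le n<Nk+N$ and $m\equiv j\pmod M$, $j\in I$, put
\begin{equation}\label{gen}
u_{n,m}=1+g_j(\lambda_{n-1})\cdots g_j(\lambda_{Nk+1})\,g_j(\lambda_{Nk})\,K_{k,j}(b_m).
\end{equation}
The product of the maps $g_j$ has fewer than $N$ factors and is empty for $n=Nk$. So \eqref{gen} is a continued fraction of bounded length.

\begin{theorem}\label{T2}
For every finite $M$, formulae \eqref{K}--\eqref{gen} define an explicit general solution of \eqref{phi} of period $3M$. It is algebraic in the shifts of $a_n$ and linear-fractional in $b_m$. Every solution of \eqref{phi} with $u_{n,m}\neq\pm1$ for all $n,m$ is given by \eqref{gen} for some $a_n$, $b_m$ and some roots of \eqref{sys}.
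\end{theorem}

\begin{proof}
If $n$ and $n+1$ lie in the same block $[Nk,Nk+N)$, then \eqref{ric} follows directly from \eqref{gen}. For $n=Nk+N-1$, system \eqref{sys} gives
\[
g_j(\lambda_n)\,y_{n,m}=K_{k+1,j}(b_m)=y_{n+1,m}.
\]
Hence \eqref{gen} is a solution.

Conversely, take a solution with $u_{n,m}\ne\pm1$. Its values $\lambda_n=\Psi_{n,0}$ lie in $\Lambda$. Choose $K_0\in G$, define all other $K_k$ by \eqref{sys}, and put $b_m=K_{0,j}^{-1}(y_{0,m})$. Then \eqref{gen} holds by \eqref{ric}. The map $K_{k,j}$ has the form \eqref{K} provided that $K_{k,j}(\infty)\ne\infty$, and $b_m$ is finite provided that $K_{0,j}(\infty)\ne y_{0,m}$. These conditions exclude only countably many values of $K_{0,j}(\infty)$, so they can all be met.

Apply this construction to a solution for which the Jacobian of $\Gamma$ is nonzero on every block. Such solutions exist by Lemma \ref{L2}. On small discs around the resulting values $a_i$, the inverse function theorem gives analytic branches of the roots of \eqref{sys}. So \eqref{gen} is an explicit solution with $\rho=2N$. For each $k\ge1$, the passage from $K_{-k},\dots,K_k$ to $K_0,\lambda_{-Nk},\dots,\lambda_{Nk-1}$ is a local change of coordinates, and $y_{0,m}=K_{0,j}(b_m)$. Hence the solution is general.

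Finally, the triples $(K_k,K_{k+1},\lambda)$ in which $\lambda$ is a simple root of \eqref{sys} are parametrized by a Zariski open subset of $G\times\Lambda^N$. This set is connected, so all branches of the root are analytic continuations of one another. As the formulae have the same form for all $k$, the solution has period $N$.
\end{proof}

\subsection{Explicit dependence on $n$}
From now on we consider equation \eqref{th}, for which
\begin{equation}\label{ricth}
y_{n,m}(y_{n+1,m}+2)=\theta^m\lambda_n .
\end{equation}
For $M=1$ it has an explicit general solution which is rational and has period $1$ \cite{s10,gy}. We show that neither property is possible for $M\ge2$.

Suppose that an explicit general solution \eqref{Phi} is given. For any of its variables $t$, relation \eqref{ricth} gives
\begin{equation}\label{log}
\frac{\pa_ty_{n+1,m}}{y_{n+1,m}+2}+\frac{\pa_ty_{n,m}}{y_{n,m}}=\frac{\pa_t\lambda_n}{\lambda_n}.
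\end{equation}
We need two observations.

\smallskip
(A) The function $\lambda_n$ does not depend on any $b_j$, since it can be computed from \eqref{ricth} with $|m-j|>\rho$. Call the row $m$ \emph{free} if $y_{0,m}$ depends on some $b_j$. By \eqref{log}, every $y_{n,m}$ in this row then depends on $b_j$. In the other rows the $y_{0,m}$ are independent functions of $a_{-\rho},\dots,a_\rho$. Hence all but at most $2\rho+1$ rows are free. In a free row, a relation $P_0+P_1y_{n,m}+P_2y_{n,m}^2=0$ whose coefficients depend only on the $a_i$ implies $P_0=P_1=P_2=0$.

\smallskip
(B) Call a variable $t=a_i$ \emph{active} if some $\lambda_n$ depends on it. Active variables exist because $\lambda_0$ is not constant. Let $n_-(t)$ and $n_+(t)$ be the least and the greatest $n$ with $\pa_t\lambda_n\not\equiv0$. We have $\pa_ty_{n,m}=0$ for large $|n|$. So \eqref{log} shows that, in every row, $n_-(t)+1$ is the first and $n_+(t)$ is the last $n$ for which $y_{n,m}$ depends on $t$. Likewise, no $y_{n,m}$ depends on an inactive $a_i$. Dependence on a variable is preserved by analytic continuation. Therefore, if the period is $p$ and $a_i$ is active, then $a_{i\pm p}$ are active and
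\begin{equation}\label{shift}
n_\pm(a_{i+p})=n_\pm(a_i)+p .
\end{equation}

\begin{theorem}\label{T3}
Equation \eqref{th} has an explicit general solution if and only if $\theta$ is a root of unity. If $\theta=\theta_M$ and such a solution has period $p$, then $p\ge M$.
\end{theorem}

\begin{proof}
Existence follows from Theorem \ref{T2}. Now let any explicit general solution be given. Take an active variable $t$, and put $l=n_-(t)$ and $\tau_n=\pa_t\lambda_n/\lambda_n$. We claim that for $n\ge l$
\begin{equation}\label{ABC}
\pa_ty_{n,m}=A_n(z)+B_n(z)\,y_{n,m}+C_n(z)\,z\,y_{n,m}^2,\qquad z=\theta^{-m},
\end{equation}
where $A_n,B_n,C_n$ are polynomials in $z$ whose coefficients depend on the $a_i$, but not on $m$ or the $b_j$. For $n=l$ we take all three equal to zero. Substituting \eqref{ABC} into \eqref{log} and using $z\,y_{n,m}(y_{n+1,m}+2)=\lambda_n$, we obtain \eqref{ABC} for $n+1$ with
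\[
B_{n+1}=\tau_n-B_n-\frac{4zA_n}{\lambda_n},\qquad C_{n+1}=-\frac{A_n}{\lambda_n},
\]
\[
A_{n+1}=2(\tau_n-B_n)-\frac{4zA_n}{\lambda_n}-\lambda_nC_n .
\]
In particular, $A_{l+1}=2\tau_l\not\equiv0$, $B_{l+1}=\tau_l$ and $C_{l+1}=0$. By induction, for $k\ge2$ we have $\deg C_{l+k}\le k-2$, while $A_{l+k}$ and $B_{l+k}$ have degree $k-1$ and the same leading coefficient
\[
e_k=2\tau_l\prod_{n=l+1}^{l+k-1}\Bigl(-\frac4{\lambda_n}\Bigr)\not\equiv0 .
\]

For $n>n_+(t)$ the left side of \eqref{ABC} is zero. By (A), the nonzero polynomial $A_n$ then vanishes at $\theta^{-m}$ for all but finitely many $m$. Hence $\theta$ is a root of unity.

Let $\theta=\theta_M$, and suppose that the solution has a period $p<M$. Fix an active variable $s$ and put $r=n_+(s)$. By \eqref{shift}, we can choose $t$ so that $k=r-l$ satisfies $2\le k\le p+1$. From \eqref{log} we get
\begin{equation}\label{last}
\pa_sy_{r,m}=\sigma y_{r,m},\qquad \sigma=\pa_s\lambda_r/\lambda_r\not\equiv0 .
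\end{equation}
We compute $\pa_s\pa_ty_{r,m}$ from \eqref{ABC} and from \eqref{last} and compare the results:
\[
(\pa_sA_r-\sigma A_r)+(\pa_sB_r-\pa_t\sigma)\,y_{r,m}+(\pa_sC_r+\sigma C_r)\,z\,y_{r,m}^2=0 .
\]
Each residue class modulo $M$ contains a free row. So the polynomials $\pa_sA_r-\sigma A_r$ and $\pa_sB_r-\pa_t\sigma$ vanish at $M$ distinct values of $z$. Their degrees are at most $k-1\le p<M$, hence they are zero. Since $k-1\ge1$, their coefficients at $z^{k-1}$ give
\[
\pa_se_k=\sigma e_k,\qquad \pa_se_k=0 .
\]
This contradicts $\sigma e_k\not\equiv0$.
\end{proof}

The least possible period thus lies between $M$ and $3M$. We have not determined its exact value for $M\ge2$.

The scheme of \cite{gy} asks for less than an explicit general solution. One looks for particular solutions $\alpha_n^{(j)}=F_j[a_n]$ of the Riccati equations
\begin{equation}\label{alpha}
(\alpha^{(j)}_{n+1}+1)(\alpha^{(j)}_n-1)=\theta_M^j\lambda_n,\qquad 0\le j<M,
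\end{equation}
such that $\lambda_n$ remains an arbitrary function. The general solution is then found by two discrete integrations. For $M\le3$, such formulae of period $1$ are given in \cite{gy}. There are no further cases.

\begin{theorem}\label{T4}
For $M\ge4$, system \eqref{alpha} has no explicit solution $\alpha^{(j)}_n=F_j[a_n]$ of period $1$ with functionally independent $\lambda_n$, $n\in\Z$.
\end{theorem}

\begin{proof}
Suppose that it has one. Put $y_{n,j}=\alpha^{(j)}_n-1$ and $z_j=\theta_M^{-j}$. Relation \eqref{log} and observation (B) remain valid. Fix any $n$ and write $y_j=y_{n,j}$. By \eqref{shift} there are active variables $t,s$ with $n_-(t)=n-1$ and $n_+(s)=n+1$. Relations \eqref{log}, \eqref{last} and \eqref{ricth} give
\[
\pa_ty_j=\tau(y_j+2),\qquad \pa_sy_j=Dy_j+Ez_jy_j^2,
\]
where
\[
\tau=\frac{\pa_t\lambda_{n-1}}{\lambda_{n-1}}\not\equiv0,\qquad
D=\frac{\pa_s\lambda_n}{\lambda_n}-\frac{\pa_s\lambda_{n+1}}{\lambda_{n+1}},\qquad
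E=\frac{2\,\pa_s\lambda_{n+1}}{\lambda_n\lambda_{n+1}}\not\equiv0 .
\]
The equality of the mixed derivatives reads
\[
2(\tau D-\pa_s\tau)+(\pa_tD-\pa_s\tau)\,y_j+4\tau E\,z_jy_j+(\pa_tE+\tau E)\,z_jy_j^2=0 .
\]
Since $\tau E\not\equiv0$, the determinant with the rows $(1,\,y_j,\,z_jy_j,\,z_jy_j^2)$, $j=0,1,2,3$, vanishes. It is a nonzero polynomial in $y_0,\dots,y_3$, because its coefficient at $y_1y_2y_3^2$ is $z_3(z_2-z_1)$. Thus $y_{n,0},\dots,y_{n,3}$ are functionally dependent for every $n$.

On the other hand, let $d_k$ be the generic rank of the differentials of
\[
y_{0,0},\dots,y_{0,M-1},\ \lambda_0,\dots,\lambda_{Nk-1}.
\]
The integers $d_k-Nk$ are nonnegative and do not increase, so $d_{k+1}=d_k+N$ for some $k$. For this $k$, the differentials of $\lambda_{Nk},\dots,\lambda_{Nk+N-1}$ are linearly independent modulo those of the $y_{Nk,j}$. The values $y_{Nk+N,j}$ are obtained from the $y_{Nk,j}$ by applying $\Gamma(\lambda_{Nk},\dots,\lambda_{Nk+N-1})$. By Lemma \ref{L2} and the transitivity of the action of $G$, their Jacobi matrix with respect to these $N$ arguments has rank $M$. So $y_{Nk+N,0},\dots,y_{Nk+N,M-1}$ are independent, which is a contradiction.
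\end{proof}

\subsection{Absence of rational general solutions}
In the next theorem no periodicity is assumed, and the dependence on $b_m$ may be any analytic one.

\begin{theorem}\label{T5}
If $\theta\ne1$, then equation \eqref{th} has no explicit general solution in which all $\Phi_{n,m}$ are rational in the variables $a_i$.
\end{theorem}

We need a lemma. It is an instance of the classical fact that a smooth projective variety covered by rational curves has no nonzero holomorphic form of top degree \cite[Ch.~IV]{kol}. We give a direct proof.

\begin{lemma}\label{L3}
Let $\theta\ne0,1$. Let $v_1,\dots,v_q$ be functionally independent functions of $t,s_1,\dots,s_d$, rational in $t$ with coefficients analytic in $s$. If
\[
\Pi=\prod_{i=1}^q\frac{v_i(v_i-1)}{v_i-\theta}
\]
does not depend on $t$, then none of the $v_i$ depends on $t$.
\end{lemma}

\begin{proof}
Suppose that the column $(\pa_tv_i)$ of the Jacobi matrix is nonzero. After renumbering the $s_i$, we can complete it to a nonzero minor
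\[
J=\frac{\pa(v_1,\dots,v_q)}{\pa(t,s_1,\dots,s_{q-1})}.
\]
We fix generic values of the remaining $s_i$, so that
\[
dv_1\wedge\dots\wedge dv_q=J\,dt\wedge ds_1\wedge\dots\wedge ds_{q-1}.
\]
For generic $s$,
\[
\omega=\frac{J\,dt}{\prod_i(v_i-\theta)}
\]
is a nonzero rational differential on the Riemann sphere of the variable $t$. Every such differential has a pole. We shall show that $\omega$ has none.

A pole can occur only at a point where some $v_i$ equals $0$, $1$, $\theta$ or $\infty$. On a small generic polydisc in $s$, these points are distinct, depend analytically on $s$ and have constant multiplicities. Let $t_0(s)$ be one of them, with the local coordinate $\xi=t-t_0(s)$, or $\xi=1/t$ if $t_0=\infty$. For $c=0,1,\theta,\infty$, let $k_c$ be the sum over $i$ of the multiplicities with which $v_i$ takes the value $c$ at $t_0$.

The order of $\Pi$ at $t_0$ is $k_0+k_1-k_\theta-k_\infty$, and it must be zero. Not all $k_c$ vanish, so $k_0+k_1\ge1$.

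If $v_i$ takes one of the values $0,1,\theta$ with multiplicity $k$, then $dv_i=\xi^{k}(\beta\,d\xi/\xi+\eta)$, where $\beta$ is a holomorphic function and $\eta$ is a holomorphic $1$-form in $\xi,s$. If $v_i$ has a pole of order $k$, the same holds with $\xi^{-k}$ in place of $\xi^k$. The other $dv_i$ are holomorphic. The factor $d\xi/\xi$ occurs at most once in each term of the exterior product. Hence the order of $J\,dt$ at $t_0$ is at least $k_0+k_1+k_\theta-k_\infty-1$. The order of $\prod(v_i-\theta)$ is $k_\theta-k_\infty$. So the order of $\omega$ is at least $k_0+k_1-1\ge0$, as required.
\end{proof}

We also use the substitution of \cite[Section 4]{gy}. In terms of $y$, it reads
\begin{equation}\label{vu}
v_{n,m}=\theta\,\frac{y_{n,m}+2}{y_{n,m+1}+2},\qquad v_{n+1,m}=\frac{y_{n,m+1}}{y_{n,m}}.
\end{equation}
The first relation defines $v_{n,m}$, and the second follows from it by \eqref{ricth}. Solving them for $y$, we get
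\begin{equation}\label{uv}
y_{n,m}=\frac{2(\theta-v_{n,m})}{v_{n,m}v_{n+1,m}-\theta},\qquad y_{n,m+1}=v_{n+1,m}\,y_{n,m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T5}]
Suppose that such a solution exists. Choose a free row $m$, a variable $b=b_j$ on which this row depends, and an active variable $t=a_i$. Write $v_n=v_{n,m}$. These functions are rational in $t$, and they do not depend on $t$ for $|n-i|>\rho$. They are functionally independent. Indeed, by \eqref{uv} the $k+2$ functions $v_n,\dots,v_{n+k+1}$ determine the $k+2$ independent functions $y_{n,m}$, $y_{n,m+1}$, $\lambda_n,\dots,\lambda_{n+k-1}$.

Put $h_n=\pa_by_{n,m}/(y_{n,m}+2)$. This function is nonzero, and it does not depend on $t$ for $|n-i|>\rho$. Since $\pa_b\lambda_n=0$, relations \eqref{log} and \eqref{uv} give
\[
\frac{h_{n+1}}{h_n}=-\frac{y_{n,m}+2}{y_{n,m}}=\frac{v_n(v_{n+1}-1)}{v_n-\theta}.
\]
We multiply these equalities over $n$ from $n_1=i-\rho-1$ to $n_2=i+\rho$:
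\[
\prod_{n=n_1}^{n_2}\frac{v_n(v_n-1)}{v_n-\theta}=\frac{h_{n_2+1}\,(v_{n_1}-1)}{h_{n_1}\,(v_{n_2+1}-1)}.
\]
The right side does not depend on $t$. By Lemma \ref{L3}, no $v_n$ depends on $t$. By \eqref{uv} and \eqref{ricth}, neither does any $\lambda_n$. This contradicts the choice of $t$.
\end{proof}

\section{Modified series}\label{mod}
Formulae \eqref{uv} give two expressions for $y_{n,m+1}$. They agree exactly when
\begin{equation}\label{v}
(v_{n+1,m+1}-1)(v_{n,m}-\theta)=\theta\,(1-v_{n+1,m}^{-1})(1-\theta v_{n,m+1}^{-1}).
\end{equation}
So \eqref{vu} and \eqref{uv} are mutually inverse transformations between generic solutions of \eqref{th} and \eqref{v}, for any $\theta\ne0$.

For $\theta=\theta_M$, equation \eqref{v} is the modified series of \cite{gy}. It is shown there that the minimal order of its first integrals in the $n$-direction is $2$. It is also shown there that \eqref{W2} turns into the following integral of order $3M-1$:
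\begin{equation}\label{W2v}
W_{2,M}=\frac{(R_{n,m+2M}R_{n,m+M}-1)(R_{n,m+M}R_{n,m}-1)}{(R_{n,m+2M}-1)\,R_{n,m+M}\,(R_{n,m}-1)},
\qquad R_{n,m}=\prod_{j=0}^{M-1}v_{n,m+j}.
\end{equation}
This order was known to be minimal for $M\le3$.

\begin{theorem}\label{T6}
Equation \eqref{v} is Darboux integrable if and only if $\theta$ is a root of unity. For $\theta=\theta_M$, every first integral in the $m$-direction is a function of $m$ and of the shifts of \eqref{W2v}. The minimal order in this direction is $3M-1$ for all $M$.
\end{theorem}

\begin{proof}
Let $\widetilde w_{n,m}(v_{n,m},\dots,v_{n,m+l})$ be a first integral of \eqref{v}. The first formula \eqref{vu} turns it into a function of $u_{n,m},\dots,u_{n,m+l+1}$ which is $T_n$-invariant on the solutions of \eqref{th}. This function is nonconstant for some $n,m$, because $v_{n,m},\dots,v_{n,m+l}$ are independent functions of these variables. By Theorem \ref{T1}, $\theta=\theta_M$ for some $M$, the inequality $l+1\ge3M$ holds, and $\widetilde w_{n,m}$ is a function of $m$ and of $T_m^jW_{2,M}$, $0\le j\le l+1-3M$. Conversely, for $\theta=\theta_M$ both integrals exist, and \eqref{W2v} has the order $3M-1$.
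\end{proof}

Finally, substituting \eqref{gen} into $v_{n,m}=\theta_M(u_{n,m}+1)/(u_{n,m+1}+1)$, we solve \eqref{v} for every $M$ without discrete integrals. By \eqref{uv} and Theorem \ref{T2}, this yields every solution such that $v_{n,m}\ne0,1,\theta_M$ and $v_{n,m}v_{n+1,m}\ne\theta_M$ for all $n,m$.

\end{document}
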